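# Sommers duality as a fixed-point construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sommers characterised Lusztig's canonical quotient $\bar A(O)$ by a numerical function $\tilde b$ on the component group $A(O)$, and attached to each $g\in A(O)$ a nilpotent orbit $d(O,g)$ of the dual Lie algebra. We show that both come from one group action. The group $A(O)$ acts on the affinization $X_O$ of the refined dual of $O$. The fixed locus of $g$ maps onto the closure of $d(O,g)$, so it has codimension $2(\tilde b(O,g)-\tilde b(O,1))$. For Achar's special pairs, the main component of the fixed locus gives the extended Sommers dual of Mason-Brown, Matvieievskyi and Yu.

## 1. Introduction

Let $\mathfrak g$ be a complex reductive Lie algebra with Langlands dual $\mathfrak g^\vee$, and let $G$, $G^\vee$ be their adjoint groups. For a nilpotent orbit $O\subset\mathfrak g$, let $A(O)$ be the component group and $\bar A(O)$ Lusztig's canonical quotient.

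Sommers [So] attaches to $g\in A(O)$ a nilpotent orbit $d(O,g)\subset\mathfrak g^\vee$, of codimension $2\tilde b(O,g)$ in the nilpotent cone. Write $d(O)=d(O,1)$. His main result [So, Prop. 3, Thm. 6] is that
$$\tilde b(O,g)\ge \tilde b(O,1),\quad\text{with equality exactly when } g\mapsto 1\in\bar A(O).$$
He also shows that $d(O,g)$ depends only on the image of $g$ in $\bar A(O)$ [So, Prop. 15].

### Previous work

Achar [Ac] proved that $d(O,g)\le d(O)$, and that $d(O,g)$ determines the conjugacy class of $g$ in $\bar A(O)$. He calls $(O,g)$ *special* if $O=d(d(O,g),g')$ for some $g'$. Every pair $(O,1)$ is special.

Extending [LMBM], Mason-Brown, Matvieievskyi and Yu [MBMY] attach to each special pair a $G^\vee$-equivariant cover $D(O,g)$ of $d(O,g)$. Call the pair *distinguished* if $O$, together with the image of $g$ in $\bar A(O)$, does not come from a proper Levi subalgebra. For such a pair, $D(O,g)$ is the *Lusztig cover* of $d(O,g)$, whose Galois group is the canonical quotient. In general, $D(O,g)$ is obtained by birational induction (recalled in §2) from a Levi subalgebra in which the pair is distinguished.

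The *affinization* of a cover $\tilde{\mathbb O}\to\mathbb O$ is $\operatorname{Spec}\mathbb C[\tilde{\mathbb O}]$. It is normal, has rational singularities [Br1], and carries a finite map $\mu$ onto $\overline{\mathbb O}$. Put
$$X_O=\operatorname{Spec}\mathbb C[D(O,1)].$$
The introduction of [MBMY] states the expectation that $\operatorname{Spec}\mathbb C[D(O,g)]$ is the fixed locus in $X_O$ of a finite group depending on $g$.

Fixed loci of deck transformations are understood over the *special piece* of $d(O)$, which is an open subset of $\overline{d(O)}$. This is due to Kraft and Procesi [KP2] in classical types. In general it comes from the proof of Lusztig's special pieces conjecture [FJLS2, JLSY]; see also [Yu].

### The new result

Fixed loci carry their reduced structure. Put $F_g=X_O^g\cap\mu^{-1}(d(O,g))$.

**Theorem.** *For every nilpotent orbit $O$ there is an action of $A(O)$ on $X_O$ by deck transformations, factoring through a faithful action of $\bar A(O)$, such that the following hold for every $g\in A(O)$.*

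*(a) We have $\mu(X_O^g)=\overline{d(O,g)}$. In particular,*
$$\operatorname{codim}X_O^g=2\bigl(\tilde b(O,g)-\tilde b(O,1)\bigr).$$

*(b) If $(O,g)$ is special, then $F_g$ is a single $G^\vee$-orbit, lies in the smooth locus of $X_O$, and is isomorphic to $D(O,g)$. Hence $X_O^g$ has a unique component of maximal dimension, with normalization $\operatorname{Spec}\mathbb C[D(O,g)]$.*

*(c) If $\mathfrak g$ has no factor of type $E_7$ or $E_8$, then $X_O^g$ is irreducible.*

Sommers' theorem is the codimension-zero case of (a): the elements of minimal $\tilde b$-value form the kernel of the action. Part (a) gives every value of $\tilde b$, and the whole duality map. It holds over the entire orbit closure, for non-special orbits, and for classes whose dual lies outside the special piece.

For special $O$, part (b) is close to what the work on special pieces provides. Parts (b) and (c) together establish the expectation of [MBMY] up to normalization, outside $E_7$ and $E_8$, with the finite group taken to be $\langle g\rangle$. Example 9 shows that normalization cannot be omitted.

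In $E_7$ and $E_8$, parts (a) and (b) hold in full, but I do not exclude smaller components of $X_O^g$ over the boundary of $d(O,g)$. The proof uses Sommers' formulas and tables, so it is not an independent proof of his theorem.

Everything is compatible with products. If $\bar A(O)=1$, the trivial action works. This covers type $A$ and the very even orbits.

## 2. General lemmas

For a nilpotent $z\in\mathfrak g^\vee$, choose an $\mathfrak{sl}_2$-triple $(z,h,f)$. Let $S=z+\ker\operatorname{ad}f$ be the Slodowy slice and $\mathfrak r$ the centralizer of the triple.

**Lemma 1.** *Let $X$ be the affinization of a cover of $\mathbb O$, and let $z\in\overline{\mathbb O}$. Then $\mu^{-1}(S)$ is a disjoint union of normal irreducible transverse slices $S_y$, one for each $y\in\mu^{-1}(z)$.*

*If the cover is Galois with group $\Gamma$, the stabilizer $\Gamma_y$ is a quotient of the fundamental group of a component of $S\cap\mathbb O$. If moreover $S\cap\mathbb O$ is connected, then $\Gamma$ is transitive on $\mu^{-1}(z)$.*

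*Proof.* The map $G^\vee\times\mu^{-1}(S)\to X$ is smooth. So $\mu^{-1}(S)$ is normal, and each of its components meets the open orbit. The contracting $\mathbb C^\times$-action on $S$ lifts, so each component contains exactly one point over $z$. Thus $\Gamma_y$ is the stabilizer of $S_y$, and the rest is covering space theory. ∎

**Lemma 2.** *Let $X$ be the affinization of the universal $G^\vee$-equivariant cover of $\mathbb O$. Let $x=x_0+x_1\in\mathbb O$, where $x_0$ and $x_1$ have weights $0$ and $m>0$ for a cocharacter $\varphi$. Then the class of $\varphi(e^{2\pi i/m})$ in $A(\mathbb O)$ fixes a point of $X$ over $x_0$.*

*Proof.* Lift $x$ to $\tilde x$. The deck transformation $\gamma$ in question satisfies $\gamma\tilde x=\varphi(e^{2\pi i/m})\tilde x$. Since $\mu$ is finite, $\lim_{t\to0}\varphi(t)\tilde x$ exists, and $\gamma$ fixes it. ∎

Let $P\subset G^\vee$ be parabolic, with $\mathfrak p=\mathfrak m^\vee\oplus\mathfrak u$. Let $X_M$ be the affinization of a cover $\tilde{\mathbb O}_M$ of a nilpotent orbit in $\mathfrak m^\vee$. The variety
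$$Y=G^\vee\times^P(X_M\times_{\mathfrak m^\vee}\mathfrak p)$$
has an open orbit, the *birationally induced* cover $\operatorname{Bind}\tilde{\mathbb O}_M$. Let $X$ be its affinization. Stein factorization gives a projective birational map $\pi:Y\to X$. A deck transformation $\gamma$ of $X_M$ acts compatibly on $Y$ and $X$. Birational induction is transitive [LMBM, §2.4].

**Proposition 3.** *Suppose $\mu(X_M^\gamma)=\overline Q$ for a nilpotent orbit $Q\subset\mathfrak m^\vee$.*

1. *We have $\mu(X^\gamma)=\overline{\operatorname{Ind}Q}$.*
2. *If $X_M^\gamma$ is irreducible, so is $X^\gamma$.*
3. *If $F_M=X_M^\gamma\cap\mu^{-1}(Q)$ is a single orbit, so is $F=X^\gamma\cap\mu^{-1}(\operatorname{Ind}Q)$. If in addition $F\subset X^{\rm reg}$, then $F\cong\operatorname{Bind}F_M$.*

*Proof.* We first show that $\pi(Y^\gamma)=X^\gamma$. Let $y\in X^\gamma$. Choose a $\gamma$-equivariant projective resolution of $Y$ in which the reduced fibre $Z$ over $y$ is a simple normal crossings divisor. The fibre $Z$ is connected.

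By Hodge theory, $H^i(Z,\mathbb C)\to H^i(Z,\mathcal O_Z)$ is surjective. This map factors through the stalk at $y$ of the $i$-th direct image of the analytic structure sheaf. That stalk vanishes for $i>0$, because $X$ has rational singularities. (This argument is standard; compare [Na].) Therefore
$$\sum_i(-1)^i\operatorname{tr}\bigl(\gamma\mid H^i(Z,\mathcal O_Z)\bigr)=1.$$
By the Lefschetz theorem for singular projective varieties [BFQ], $\gamma$ has a fixed point on $Z$. Hence $y\in\pi(Y^\gamma)$.

Now $Y^\gamma=G^\vee\times^P(X_M^\gamma\times_{\mathfrak m^\vee}\mathfrak p)$, which gives (1) and (2). In (3), the part of $Y^\gamma$ over $\operatorname{Ind}Q$ is the orbit $\operatorname{Bind}F_M$, and it maps onto $F$.

It remains to see that $\pi$ is an isomorphism over $X^{\rm reg}$. Both $Y^{\rm reg}$ and $X^{\rm reg}$ carry symplectic forms extending the form on the open orbit. An exceptional locus over $X^{\rm reg}$ would be a divisor along which the pulled-back volume form vanishes. So there is none. ∎

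Suppose $(O,g)$ comes from a pair $(O_M,g)$ in a Levi subalgebra. Then $D(O,1)=\operatorname{Bind}D(O_M,1)$, and transitivity of truncated induction gives $d(O,g)=\operatorname{Ind}d(O_M,g)$. So for the induced action, Proposition 3 carries (a) and irreducibility from $(O_M,g)$ to $(O,g)$. If both pairs are special, it also carries (b), once we know that $F_g\subset X_O^{\rm reg}$.

The next lemma will control fixed points outside special pieces.

**Lemma 4.** *Let $z$ be regular nilpotent in a simple subalgebra $\mathfrak l\subset\mathfrak g^\vee$ with Coxeter number $\mathsf h$, and put $k=2\mathsf h-2$. Suppose $z\in\overline{\mathbb O}$ and $(\operatorname{ad}x)^{k+1}=0$ for $x\in\mathbb O$. Then the projection $p:S\cap\overline{\mathbb O}\to\mathfrak r$ is a closed embedding. It maps each component of $S\cap\mathbb O$ isomorphically onto a nilpotent orbit of $\mathfrak r$.*

*Proof.* Take $z$ to be the sum of the simple root vectors of $\mathfrak l$, with its standard triple. Let $u\in\ker\operatorname{ad}f$ be tangent to $S\cap\overline{\mathbb O}$ at $z$. Write $Z,F,U$ for $\operatorname{ad}z,\operatorname{ad}f,\operatorname{ad}u$. Differentiating $(\operatorname{ad}x)^{k+1}=0$ gives
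$$\sum_{a=0}^kZ^aUZ^{k-a}=0.$$

Let $v$ be a lowest root vector of $\mathfrak l$. It generates an irreducible $\mathfrak{sl}_2$-module $L$ of highest weight $k$, with highest weight vector $w=Z^kv$. We have $Z^{k-a}v=c_aF^aw$ with $c_a>0$. Since $U$ commutes with $F$,
$$\sum_{a=0}^kc_aZ^aF^a(Uw)=0.$$
The operators $Z^aF^a$ are simultaneously diagonalizable with nonnegative eigenvalues, and the one with $a=0$ is the identity. Hence $Uw=0$, and so $u$ centralizes $L$.

The centralizer of $L$ is $\mathfrak{sl}_2$-stable. On it, $z$ acts as $z+v$, which is semisimple by Kostant's theorem on cyclic elements [Ko]. So $z$ acts on it by zero, and $u\in\mathfrak r$. Thus $p$ is injective on the tangent space at $z$. By the graded Nakayama lemma, $p$ is a closed embedding.

Finally, $p$ is the moment map for the action of $\mathfrak r$ on the symplectic manifold $S\cap\mathbb O$. Since $p$ is an immersion, all orbits are open. Each component therefore maps isomorphically onto an adjoint orbit. That orbit is stable under scaling, hence nilpotent. ∎

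## 3. Classical types

The types $B,C,D$ refer to $\mathfrak g$. Let $V$ be the natural representation of $\mathfrak g^\vee$. In this section we work with $\mathrm{Sp}(V)$ or $\mathrm{SO}(V)$.

### 3.1 Rank sequences

For nilpotent $x\in\mathfrak g^\vee$, the form $\langle u,x^jv\rangle$ is nondegenerate on $V_j(x)=V/\ker x^j\cong\operatorname{Im}x^j$. Call $j\ge0$ *orthogonal* or *symplectic* according to the type of this form. Orthogonal means odd in type $B$, and even in types $C,D$.

Jordan types correspond to *rank sequences* $\rho_j=\operatorname{rk}x^j$. These are the integer sequences that start at $\dim V$, are eventually zero, are even at symplectic $j$, and satisfy
$$\Delta_j\rho:=\rho_{j-1}-2\rho_j+\rho_{j+1}\ge0\qquad(j\ge1).$$
Here $\Delta_j\rho$ counts Jordan blocks of size $j$. The closure order is the termwise order. Write $\mathbb O_\rho$ for the orbit.

Let $\lambda_1\ge\dots\ge\lambda_\ell>0$ be the partition of $O$, which we assume is empty or not very even. Put $\lambda_0=\infty$, and $\lambda_i=0$ for $i>\ell$. We use the following terms.

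- An integer is *good* if it is odd (types $B,D$) or even (type $C$). Otherwise it is *bad*.
- A *corner* is an index $j\ge0$ with $\lambda_j>\lambda_{j+1}$. Let $J$ be the set of orthogonal corners.
- A *segment* is an interval between consecutive corners, or $[\ell,\infty)$. The segment starting at $j$ is good or bad according as $\lambda_{j+1}$ is. Finite bad segments have even length.
- A *markable* part is a good part $\lambda_j$ with $0<j\in J$.

An element $g\in A(O)$ is represented by a decomposition $\lambda=\nu\cup\eta$. Here $\nu$ consists of distinct good parts, even in number in types $B,D$. For $j\in J$ put
$$\chi_j(g)=(-1)^{\#\{\text{parts of }\nu\text{ that are}\ \ge\lambda_j\}},\qquad I=\{j\in J:\chi_j(g)=-1\}.$$

By [So, §5] (see also [Ac, §3.4]), the $\chi_j$ identify $\bar A(O)$ with the subgroup $\Gamma_\lambda\subset\{\pm1\}^J$ defined by these relations:

- $\gamma_0=1$ in types $C,D$;
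- $\gamma_\ell=1$ in types $B,D$;
- $\gamma_j=\gamma_{j'}$ if $j,j'$ are the ends of a bad segment.

The characters of the markable parts generate the character group of $\bar A(O)$. Every element of $\bar A(O)$ is represented by a $\nu$ with only markable parts, and we always choose such a $\nu$. By [Ac, §5], the pair $(O,g)$ is special if and only if $\lambda_j$ is good for all $j\in I$.

Put $s_j=c+\sum_{i>j}\lambda_i$, where $c=1$ in type $C$ and $c=0$ otherwise. The usual transpose-and-collapse formulas say that $d(O)$ is the largest orbit with $\rho\le s$.

Set $\epsilon_j=0$ if $j\in J$, or if $j$ lies in a bad segment starting at a point of $J$. Set $\epsilon_j=1$ otherwise.

**Lemma 5.** *The rank sequence of $d(O)$ is $r=s-\epsilon$.*

*Proof.* Counting odd parts shows that $s_j\equiv\epsilon_j\pmod 2$ for symplectic $j$. So any rank sequence $\rho\le s$ has $\rho_j\le r_j$ at these $j$. If $j$ is orthogonal and $\epsilon_j=1$, then $\Delta_js=0$ and $\epsilon_{j\pm1}=1$, so convexity gives $\rho_j\le r_j$. Thus $\rho\le r$.

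It remains to check that
$$\Delta_jr=\lambda_j-\lambda_{j+1}+2\epsilon_j-\epsilon_{j-1}-\epsilon_{j+1}\tag{1}$$
is nonnegative. This is clear unless $j\in J$. In that case $\epsilon_{j-1}+\epsilon_{j+1}$ is the number of good integers among $\lambda_j,\lambda_{j+1}$, which is at most $\lambda_j-\lambda_{j+1}$. ∎

### 3.2 The cover

An *orientation* of a quadratic space is a vector of norm one in its top exterior power. Consider the space of tuples $(x,(\omega_j)_{j\in J})$, where $x\in\mathbb O_r$ and $\omega_j$ orients $V_j(x)$. It is a $\{\pm1\}^J$-torsor over $\mathbb O_r$. Related models over special pieces appear in [KP2, JLSY].

For symplectic $k$, the multiplicity space of blocks of size $k$ is a quadratic space. Let $\det_k$ be its determinant character. The centralizer of $x$ acts on $\omega_j$ by
$$o_j=\prod_{k>j,\ k\text{ symplectic}}{\det}_k .$$

Let $j\in J$. If the segment starting at $j$ is bad, then by (1) no symplectic $k$ in it is a block size. If it is good, then $j+1$ is a block size. Also $o_0=1$ on $\mathrm{SO}(V)$. It follows that the image of $(o_j)_{j\in J}$ is exactly $\Gamma_\lambda$.

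So each component of the torsor is a Galois cover with group $\Gamma_\lambda$, and these covers are isomorphic. Fix one, call it $\tilde{\mathbb O}_\lambda$, and let $X_\lambda$ be its affinization. We let $g$ act by $\omega_j\mapsto\chi_j(g)\omega_j$.

**Lemma 6.** *Let $\lambda=\lambda'\cup(a,a)$, with $\lambda'$ empty or not very even. Birational induction from the Levi subalgebra $\mathfrak{gl}_a\times\mathfrak g'^\vee$ gives*
$$\operatorname{Bind}(\{0\}\times\tilde{\mathbb O}_{\lambda'})\cong\tilde{\mathbb O}_\lambda,$$
*compatibly with the action of every $\nu\subset\lambda'$.*

*Proof.* A point of the left side is a triple $(x,E,\omega')$. Here $x\in\mathbb O_r$, and $E$ is isotropic of dimension $a$ with $xE=0$. The operator $x'$ induced on $E^\perp/E$ has rank sequence $r'=r(\lambda')$ and carries the orientations $\omega'$. Put $K_j=\ker x\cap\operatorname{Im}x^j$. We use two observations.

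(α) *Suppose $r_j=r'_j+2a$.* The image $U$ of $E^\perp$ in $V_j(x)$ has codimension at most $a$, and the form on $U$ has rank $r'_j$. So $U$ is coisotropic of codimension $a$, and $U/U^\perp=V_j(x')$. Hence $E\subset K_j$, and $E$ is the isotropic subspace of $\operatorname{Im}x^j$ corresponding to $U^\perp$. For orthogonal $j$, orientations of $V_j(x)$ and $V_j(x')$ correspond canonically.

(β) *Suppose $r_j=r'_{j-2}$.* The map $V\to V_{j-2}(x')$, $u\mapsto xu$, pulls the form back to $-\langle u,x^jv\rangle$. By comparing ranks, it induces an isomorphism $V_j(x)\cong V_{j-2}(x')$. Hence $K_{j-1}\subset E$, and orientations again correspond.

Let $[j_0,j_1]$ be the segment of $a$ in $\lambda$. By Lemma 5, (α) applies at corners $j\le j_0$, and (β) applies at corners $j\ge j_1$. This defines an equivariant map $(x,E,\omega')\mapsto(x,\omega)$ onto a component of the torsor. It matches the characters $\chi_j$, and $(x,E,\omega)$ determines $\omega'$. So it is an isomorphism whenever $x$ determines $E$.

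We have $K_{j_1-1}\subset E\subset K_{j_0}$, and $\dim K_j=a-\epsilon_j+\epsilon_{j+1}$ for $j_0\le j<j_1$. Thus $x$ determines $E$ unless $a$ is good and $j_0,j_1\in J$. Assume we are in this case.

If $j_1>j_0+2$, then (α) also applies at $j_0+1$. This forces $E=K_{j_0+1}$.

If $j_1=j_0+2$, then $E/K_{j_0+1}$ is one of the two isotropic lines in the quadratic plane $K_{j_0}/K_{j_0+1}$. So the left side has degree at most $2|\Gamma_{\lambda'}|$ over $\mathbb O_r$. The defining relations give $|\Gamma_\lambda|=2|\Gamma_{\lambda'}|$, which finishes the proof, except when $\lambda'=\emptyset$ in type $D$. There the two choices of $E$ are maximal isotropic subspaces in opposite families, so only one occurs. ∎

### 3.3 A smooth fixed point

The following local model goes back to [KP2]. Let $\sigma_j$ change the sign of $\omega_j$ alone. Let $r^I$ be obtained from $r$ by subtracting $1$ at each $j\in I$.

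**Lemma 7.** *Let $(O,g)$ be special. Then $r^I$ is a rank sequence. There is a point $y\in X_\lambda$ over $\mathbb O_{r^I}$, fixed by every $\sigma_j$ with $j\in I$, whose slice $S_y$ is a vector space on which $g$ acts by $-1$.*

*Proof.* For $j\in I$, the part $\lambda_j$ is good. So is $\lambda_{j+1}$, by the relations defining $\Gamma_\lambda$ and specialness. Hence $\sigma_j\in\Gamma_\lambda$ and $\epsilon_{j\pm1}=1$. Formula (1), with $\epsilon$ raised to $1$ on $I$, shows that $r^I$ is a rank sequence and that $\Delta_jr^I=\lambda_j-\lambda_{j+1}$ for $j\in I$.

Take $z\in\mathbb O_{r^I}$, and write $V=\bigoplus M_k\otimes L_k$, with $L_k$ the $k$-dimensional irreducible $\mathfrak{sl}_2$-module. For $j\in I$, the space $M_j$ is nonzero and symplectic. Put $N=\bigoplus_{j\in I}M_j$ and define
$$\phi:N\to S,\qquad \phi(v)=z+\sum_{j\in I}v_j^2\otimes1,$$
where $v_j^2\in\mathrm{Sym}^2M_j=\mathfrak{sp}(M_j)$.

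A nonzero $v_j$ replaces blocks $(j,j)$ by $(j+1,j-1)$, since $L_2\otimes L_j=L_{j+1}\oplus L_{j-1}$. So $\phi^{-1}(\mathbb O_r)$ is the set $N^\circ$ where all $v_j\ne0$. The dimension formula for orbits [CM, §6.1] gives $\dim\mathbb O_r-\dim\mathbb O_{r^I}=\dim N$. Hence $\phi(N)=\prod M_j/\{\pm1\}$ is a component of $S\cap\overline{\mathbb O}_r$.

Since $N^\circ$ is simply connected, $\phi$ lifts to a $\prod\mathrm{Sp}(M_j)$-equivariant map $N^\circ\to\tilde{\mathbb O}_\lambda$. The sign change of $v_j$ is effected by an element of $\mathrm{Sp}(M_j)$ that is $-1$ on a symplectic plane through $v_j$ and $1$ on its complement. This element centralizes $\phi(v)$ and acts by $-1$ on the blocks $(j+1,j-1)$. So it changes $\omega_j$ and no other orientation.

The lift therefore intertwines the sign changes with the $\sigma_j$, and is injective. By normality, the corresponding slice $S_y$ is $N$. Finally, $g=\prod_{j\in I}\sigma_j$. ∎

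### 3.4 The distinguished case

Suppose $\eta$ has distinct parts. Then $\lambda$ has no nonzero bad part, so the pair is special. A repeated part has multiplicity two and belongs to $\nu$. Its segment has orthogonal ends, at which $\chi_j(g)$ takes opposite values. So no pair $(a,a)$ can be removed, and $(O,g)$ is distinguished.

**Proposition 8.** *In this case $X_\lambda^g$ is irreducible, its image is $\overline{d(O,g)}$, and its open orbit is the Lusztig cover of $d(O,g)$.*

*Proof.* Every orthogonal $j\le\ell$ is a corner. Let $J^\circ$ be the set of orthogonal $j>0$ with $r_j>0$. Then $\Gamma_\lambda=\{\pm1\}^{J^\circ}$.

*Step 1: $d(O,g)=\mathbb O_{r^I}$.* By [So, Thm. 12], $d(O,g)$ is the collapse of $(\nu\cup d(\eta)^*)^*$. So it is the largest orbit with
$$\rho_j\le u_j:=\min_{p+q=j}\Bigl(\sum_{i>p}\nu_i+r_q(\eta)\Bigr)\quad\text{for all }j.$$
Replacing $r_q(\eta)$ by $s_q(\eta)$ in this minimum gives $s_j$. Hence $s_j-1\le u_j\le s_j$, and $u_j=s_j-1$ exactly when some minimizer $(p,q)$ for $s_j$ has $\epsilon_q(\eta)=1$.

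For $j\in J$ the minimizer is unique, and $q$ is a corner of $\eta$. It is symplectic exactly when $p$ is odd, that is, when $j\in I$. For $j\notin J$ we have $r_j\le u_j$. Thus, for rank sequences, $\rho\le u$ is equivalent to $\rho\le r^I$.

*Step 2: the image.* Let $w_j\in\Lambda^{r_j}V$ be the image of $\omega_j$ under $x^j$. It extends to a regular function on $X_\lambda$, and
$$\Lambda^{r_j}(x^j)=\langle\,\cdot\,,w_j\rangle w_j.$$
For $j\in I$, the function $w_j$ vanishes on $X_\lambda^g$. So $\mu(X^g_\lambda)\subset\overline{\mathbb O}_{r^I}$. Lemma 7 gives equality.

*Step 3: block sizes.* For $\rho=r$ or $r^I$, every symplectic $k\ge1$ with $\rho_{k-1}>0$ is a block size. Indeed $k\le\ell+1$, and the case $k=\ell+1$ is clear. For $k\le\ell$ use (1), noting that if $\lambda_k=\lambda_{k+1}$, then exactly one of $k\pm1$ lies in $I$.

By [KP1], an orbit closure is normal if it has no minimal degeneration of type (e). Such a degeneration requires a block of orthogonal size $j\ge2$ and none of size $j-1$. So $\overline{\mathbb O}_r$ is normal, and the fibres of $\mu$ are $\Gamma_\lambda$-orbits.

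*Step 4: the open orbit.* As $\Gamma_\lambda$ is abelian, $X_\lambda^g=\mu^{-1}(\overline{\mathbb O}_{r^I})$. The closure of $\mu^{-1}(\mathbb O_{r^I})$ is $\Gamma_\lambda$-stable and maps onto $\overline{\mathbb O}_{r^I}$. So it is all of $X_\lambda^g$.

Over $z\in\mathbb O_{r^I}$, the $\sigma_j$ with $j\in I$ act trivially, while $w_j\ne0$ for $j\in J^\circ\setminus I$. So the fibre is the set of orientations of the spaces $V_j(z)$, for $j\in J^\circ\setminus I$. By Step 3 the corresponding characters $o_j$ are independent. Hence $\mu^{-1}(\mathbb O_{r^I})$ is connected.

These $j$ are exactly the orthogonal $j>0$ with $r^I_j>0$ and $r^I_j\equiv\dim V\pmod2$. The number of blocks of $z$ of size at least $j+1$ is congruent to $r^I_j$. So the condition says that $j+1$ is a markable part of the partition of $z$, for $\mathfrak g^\vee$. The character of that part is $o_j$. Thus the cover is the Lusztig cover. ∎

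### 3.5 Proof of the Theorem in classical types

Given $(\lambda,\nu)$, remove pairs $(a,a)$ from $\eta$, bad pairs first, until $\eta$ has distinct parts. The parts of $\nu$ stay markable, and a special pair stays special.

For $\nu=\emptyset$, Proposition 8 and Lemma 6 give $\tilde{\mathbb O}_\lambda=D(O,1)$. So $X_\lambda=X_O$. For general $\nu$, Proposition 8, Lemma 6 and Proposition 3 give (a) and (c).

If the pair is special, Lemma 7 gives a smooth point of $X_O$ whose orbit is open in $X_O^g$. By irreducibility this orbit is $F_g$. Proposition 3(3) now gives (b). ∎

**Example 9.** In type $C_6$, take the special pair $\lambda=[4,4,2,2]$, $\nu=[4]$. Then $I=\{2,4\}$, and
$$d(O)=[5,3,3,1,1],\qquad d(O,g)=[4,4,2,2,1].$$
By [KP1] the first closure is normal. The second is not, because of its degeneration to $[3,3,3,3,1]$. By Lemma 7, $X_O^g=X_O^{\Gamma_\lambda}$. This embeds in $X_O/\Gamma_\lambda=\overline{d(O)}$, so $X_O^g\cong\overline{d(O,g)}$ is not normal.

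## 4. Exceptional types

We use the tables of [So, So98] for component groups, conjugacy classes, duals and weighted Dynkin diagrams. We use [Ca] for reductive centralizers, and [FJLS1] for the closure order and minimal degenerations. We also use the following result.

**Special pieces [FJLS2, JLSY].** *Let $\mathbb O$ be a special orbit in an exceptional Lie algebra, with special piece $\mathcal P\ne\mathbb O$. Let $\tilde X$ be the affinization of its universal $G^\vee$-equivariant cover, with Galois group $S_n$. Then $\tilde X$ is smooth over $\mathcal P$.*

*If $\mathbb O\neq E_8(b_6)$, each point of the minimal orbit of $\mathcal P$ has a single preimage. The slice there is $N=(\mathfrak h\oplus\mathfrak h^*)^k$ for some $k$, where $\mathfrak h$ is the reflection representation of $S_n$. If $\mathbb O=E_8(b_6)$, the nontrivial stabilizers over $\mathcal P$ have order two.*

So for $\mathbb O\ne E_8(b_6)$, the stabilizers over $\mathcal P$ are Young subgroups. The orbits of $\mathcal P$ correspond to cycle types, and have codimension $2k$ times the reflection length.

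### 4.1 Eighteen basic orbits

The table lists the *basic* orbits $O$, with $\mathbb O=d(O)$ and the values $d(O,g)$ from [So]. In each row, $\bar A(O)\cong A(\mathbb O)=\bar A(\mathbb O)=S_n$. In $E_7$, the labels $3A_1$ and $A_3+A_1$ mean the singly primed orbits. The entries in brackets are *test orbits*, used in Step 3.

| Type | $O$ | $\mathbb O$ | Cycle type: $d(O,g)$ [test orbits] |
|---|---|---|---|
| $G_2$ | $G_2(a_1)$ | $G_2(a_1)$ | (2): $\tilde A_1$; (3): $A_1$ |
| $F_4$ | $F_4(a_1)$ | $\tilde A_1$ | (2): $A_1$ |
| $F_4$ | $F_4(a_3)$ | $F_4(a_3)$ | (2): $C_3(a_1)$; (3): $\tilde A_2+A_1$; (2,2): $B_2$ [$\tilde A_2$]; (4): $A_2+\tilde A_1$ [$\tilde A_2$] |
| $E_6,E_7,E_8$ | $E_6(a_3),E_7(a_3),E_8(a_3)$ | $A_2$ | (2): $3A_1$ |
| $E_6,E_7,E_8$ | $D_4(a_1),E_7(a_5),E_8(b_5)$ | $D_4(a_1)$ | (2): $A_3+A_1$; (3): $2A_2+A_1$ [$A_3$] |
| $E_7,E_8$ | $E_6(a_1),E_8(a_4)$ | $A_2+A_1$ | (2): $4A_1$ [$A_2$] |
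| $E_7$ | $A_4+A_1$ | $A_4+A_1$ | (2): $A_3+A_2+A_1$ [$A_4$] |
| $E_8$ | $E_6(a_1)+A_1$ | $A_4+A_1$ | (2): $A_3+A_2+A_1$ [$A_4$, $D_4(a_1)+A_2$] |
| $E_8$ | $E_8(a_5)$ | $2A_2$ | (2): $A_2+3A_1$ |
| $E_8$ | $E_8(a_6)$ | $D_4(a_1)+A_1$ | (2): $A_3+2A_1$ [$D_4(a_1)$]; (3): $2A_2+2A_1$ [$A_3$] |
| $E_8$ | $E_8(b_6)$ | $D_4(a_1)+A_2$ | (2): $A_3+A_2+A_1$ |
| $E_8$ | $D_7(a_2)$ | $A_4+2A_1$ | (2): $2A_3$ [$A_4$] |
| $E_8$ | $E_8(a_7)$ | $E_8(a_7)$ | (2): $E_7(a_5)$; (3): $E_6(a_3)+A_1$; (2,2): $D_6(a_2)$ [$E_6(a_3)$]; (4): $D_5(a_1)+A_2$ [$A_5$]; (3,2): $A_5+A_1$ [$D_4$]; (5): $A_4+A_3$ [$D_4$, $A_5$] |

In the two rows with $\mathbb O=A_4+A_1$, we have $\mathcal P=\mathbb O$, and the nontrivial pair is not special. In every other row all pairs are special, and their duals are exactly the orbits of $\mathcal P$.

**Step 1: $X_O=\tilde X$.** For distinguished $O$ this is the definition of $D$. Five cases remain.

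In four of them, $\mathbb O$ is $A_2+A_1$ or $A_4+A_1$ in $E_7$, or $A_4+A_1$ or $A_4+2A_1$ in $E_8$. These orbits are not birationally induced from a proper Levi subalgebra [Fu], whereas $D(O,1)$ is. So $D(O,1)$ is the double cover.

The last case is $D_4(a_1)$ in $E_6$. By §3, $D(O,1)$ is induced from a double cover of the even orbit $[3,3,1^4]$ of $D_5$. An even orbit is birationally induced from the zero orbit of its Jacobson–Morozov Levi subalgebra. Hence $D(O,1)$ is a double cover of $\operatorname{Bind}_{A_3+A_1}\{0\}$, while $\mathbb O=\operatorname{Bind}_{2A_2+A_1}\{0\}$. These two covers differ, by uniqueness of birationally rigid induction data [LMBM, Prop. 2.4.1]. So $D(O,1)$ has even degree greater than two, which must be six.

Let $\bar A(O)$ act through any isomorphism with $\Gamma=A(\mathbb O)=S_n$. Such isomorphisms preserve cycle types.

**Step 2: $g$ has a fixed point over $d(O,g)$.** We apply Lemma 2 as follows. Delete a node $\alpha_i$ of mark $m$ from the extended Dynkin diagram, and take $\varphi=-\varpi_i^\vee$. In the resulting subalgebra, take $x$ of the type shown below. Then $x=x_0+x_1$, with $x_1$ a lowest root vector.

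| Algebra | $x$ | $x_0$ | Class in $A(\mathbb O)$ |
|---|---|---|---|
| $E_7$, or $E_7\subset E_8$ | $2A_3+A_1$ | $A_3+A_2+A_1$ | (2) |
| $F_4$ | $\tilde A_2+A_2$ | $\tilde A_2+A_1$ | (3) |
| $E_8$ | $E_6(a_3)+A_2$ | $E_6(a_3)+A_1$ | (3) |
| $E_8$ | $D_5(a_1)+A_3$ | $D_5(a_1)+A_2$ | (4) |

The first line settles the two cases $\mathbb O=A_4+A_1$.

In the other cases we must show that $d(O,g)$ is the orbit of $\mathcal P$ attached to the cycle type of $g$. Codimension shows this, apart from three ties: (3) and (2,2) in $S_4$, the same pair in $S_5$, and (4) and (3,2) in $S_5$. The last three lines resolve these ties. In particular, (a) holds over $\mathcal P$.

**Step 3: there are no other fixed points.** By the closure order, every orbit in $\overline{\mathbb O}\setminus\mathcal P$ either lies in $\overline{d(O,g)}$ or has one of the listed test orbits in its closure. Since $\mu(X_O^g)$ is closed, it suffices to show that $g\notin\Gamma_y$ for $y$ over a test orbit.

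First consider the test orbits $A_2,A_3,A_4,D_4,A_5$. For them, $2\mathsf h-2$ equals $4,6,8,10,10$. Wherever one is listed, this number is also the value of the highest root on the weighted Dynkin diagram of $\mathbb O$. So Lemma 4 applies. By Lemma 1, $\Gamma_y$ is a quotient of the fundamental group of a nilpotent orbit of $\mathfrak r$.

- For $A_2$, the algebra $\mathfrak r$ is $A_5$ or $E_6$, and the slice has dimension $10$ or $22$. The orbit is therefore minimal and simply connected, so $\Gamma_y=1$.
- For $A_3$, the algebra $\mathfrak r$ is $B_2+T_1$, $B_3+A_1$ or $B_5$. So $\Gamma_y$ is a $2$-group and contains no $3$-cycle.
- For $A_4$, the algebra $\mathfrak r$ is $A_2+T_1$ or $A_4$. So $\Gamma_y$ has odd order.
- For $D_4$, we have $\mathfrak r=F_4$, with fundamental groups $1,S_2,S_4$. So $\Gamma_y$ has no element of order $5$ or $6$.
- For $A_5$, we have $\mathfrak r=G_2+A_1$. So $\Gamma_y$ has no element of order $4$ or $5$.

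Next, the test orbits $D_4(a_1)$ and $D_4(a_1)+A_2$ are minimal degenerations of their $\mathbb O$. By [FJLS1], the slices are minimal orbit closures of types $D_4$ and $A_2$. These minimal orbits are simply connected, so $\Gamma_y=1$.

For the remaining two test orbits, the transverse singularity of $\overline{\mathbb O}$ is $\overline{G_2(a_1)}$, as follows.

- For $\tilde A_2$ in $F_4$, the slice has dimension $10$. It is irreducible because $\overline{F_4(a_3)}$ is normal [Br2]. Here $\mathfrak r=G_2$, and $F_4(a_3)$ contains the regular nilpotent elements of $\tilde A_2+A_2$. So the slice is $z+\overline{G_2(a_1)}$.
- For $E_6(a_3)$ in $E_8$, use the slice at $A_5$. By Lemma 4 it is a union of closures of $12$-dimensional orbits in $G_2+A_1$. The orbit $E_6(a_3)$ meets it in dimension two, hence in the nonzero nilpotent orbit of $A_1$. The only $12$-dimensional closure containing that orbit is the product of $\overline{G_2(a_1)}$ with the nilpotent cone of $A_1$.

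In both cases, Lemma 1 shows that $\Gamma$ is transitive on the fibre and that $|\Gamma_y|\le6$. The test orbit lies in the closure of the orbit of cycle type (3). So $\Gamma_y$ contains a Young subgroup $S_3$, and therefore equals it. It has no element of type (2,2) or (4). This proves (a).

**Step 4: parts (b) and (c).** Let $(O,g)$ be special, with $g$ nontrivial in $\bar A(O)$. Let $H$ be the Young subgroup whose orbits are the cycles of $g$. Every orbit over $\mathcal P$ meets $N$. So $X_O^g\cap\mu^{-1}(\mathcal P)=G^\vee\cdot N^g$ is irreducible and lies in the smooth locus. Its open orbit $F_g$ is a Galois cover of $d(O,g)$ with group $N_{S_n}(H)/H$.

If $A(d(O,g))=1$, this cover is necessarily $D(O,g)$. Otherwise $O$ is one of the distinguished orbits $F_4(a_3)$, $E_8(a_7)$, and $d(O,g)$ is one of
$$C_3(a_1),\quad B_2,\quad E_7(a_5),\quad E_6(a_3)+A_1,\quad D_6(a_2).$$
Then $N_{S_n}(H)/H$ is $S_2,S_2,S_3,S_2,S_2$ respectively. This equals $A(d(O,g))=\bar A(d(O,g))$. So $F_g$ is the Lusztig cover, which proves (b).

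In $G_2$, $F_4$ and $E_6$, the closures $\overline{\mathbb O}$ in the table are normal [Kr, Br2, So03]. So the fibres of $\mu$ are $\Gamma$-orbits. We claim that every point of $X_O$ is a limit of points over $\mathcal P$ with the same stabilizer.

This is clear over $\mathcal P$. It is also clear below the minimal orbit of $\mathcal P$, where the fibres are single points. The only other orbits are $\tilde A_2$ in $F_4$ and $A_3$ in $E_6$. By Step 3, their stabilizers equal those over $\tilde A_2+A_1$ and $A_3+A_1$ respectively. This proves the claim. Hence $G^\vee\cdot N^g$ is dense in $X_O^g$, which proves (c).

### 4.2 The other orbits

Let $O$ be non-basic, with $\bar A(O)\ne1$. The tables of [So] show that $A(O)=\bar A(O)$, and that one of the following holds.

- We have $A(O)=S_2$, and the pseudo-Levi subalgebra of the nontrivial class has non-maximal semisimple rank. Let $M$ be the smallest Levi subgroup containing it.
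- We have $A(O)=S_3$, and $O$ is $D_4(a_1)$, $D_4(a_1)+A_1$ or $E_7(a_5)$. Let $M$ be of type $E_6$, $E_6+A_1$ or $E_7$ respectively.

The map $A(O_M)\to A(O)$ is injective, because centralizers of tori in connected groups are connected. In these cases it is therefore bijective. The factor of $M$ that is not of type $A$ is either classical or carries a basic orbit. So the Theorem is known for $O_M$. Give $X_O$ the induced action. Proposition 3 yields (a) and (c), and (a) shows that the action is faithful.

For (b), let $(O,g)$ be special with $g\ne1$. Then $(O_M,g)$ is special too. In the classical case this holds because the pair is distinguished, so its partition has no nonzero bad part. In the basic case the only possible failure is $A_4+A_1\subset E_7$, and the resulting pair in $E_8$ is not special.

It remains to prove that $F_g\subset X_O^{\rm reg}$. By the tables, $d(O,g)$ lies in the special piece of $d(O)$, and the stabilizers in $\tilde X$ over it are $S_2$, $S_3$ or $S_2\times S_2$.

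Write $X_O=\tilde X/K$, so that $g$ acts as a coset $\gamma K$. Lift a point of $F_g$ to $\tilde y\in\tilde X$, with stabilizer $H$. Then $H\cap\gamma K$ is a coset of $H\cap K$. If one of its elements lay in a smaller Young subgroup, $g$ would have fixed points over an orbit larger than $d(O,g)$. This would contradict (a). So the coset consists of Coxeter elements of $H$.

In each of the three groups, the Coxeter elements contain no coset of a nontrivial subgroup. Thus $H\cap K=1$, and $\tilde X\to X_O$ is étale at the smooth point $\tilde y$. Proposition 3(3) gives (b). This completes the proof of the Theorem. ∎
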